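\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\def \R{\mathbb R}
\def \Z{\mathbb Z}
\def \e{\varepsilon}
\newcommand \inte {\operatorname{int}}
\newcommand \disc {\operatorname{disc}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\title{On convex bodies with equal X-rays at finitely many points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	We prove that a convex body in $\R^3$ is determined by its X-rays at any five points, no four of which are coplanar.
	This extends the four-point theorem of Vol\v ci\v c from the plane to space, where Hammer posed his X-ray problem.
	We also prove that any eight collinear points determine convex bodies in every dimension.
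	It follows that any nine points of the plane determine planar convex bodies, whatever their position. For parallel X-rays no such number exists.
\end{abstract}

\maketitle

\section{Introduction and main theorems}

Among the oldest questions of geometric tomography is whether a convex body (a compact convex set with interior points) can be recovered from finitely many X-ray pictures.
The \emph{X-ray} of a convex body $K \subseteq \R^d$ at a point $p$ is the function that assigns to each line $\ell$ through $p$ the length of $K \cap \ell$.
A set $P \subseteq \R^d$ \emph{determines convex bodies} if any two convex bodies $K, L \subseteq \R^d$ satisfying
\begin{equation}
	\label{eq_equalchords}
	|K \cap \ell| = |L \cap \ell| \quad \text{for every line $\ell$ that meets $P$}
\end{equation}
are equal.
In 1963 Hammer \cite{hammer} imagined a convex hole inside a homogeneous solid, and asked how many pictures are needed to reconstruct it, either with parallel rays or with rays issuing from point sources (see also \cite[Section A2]{cfg}).
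We consider two forms of his question for point sources.

Is there a number $n$ such that every set of $n$ points in general position in $\R^3$ determines convex bodies?
Is there a number $n$ such that every set of $n$ points in $\R^2$, in general position or not, does so?

To our knowledge both questions have been open. The standard account of the subject is \cite[Chapters 5 and 6]{gardnerbook}, and we recall the main facts.

For parallel X-rays in the plane, Gardner and McMullen \cite{gm} showed that a finite set of directions determines convex bodies unless it is contained in the set of edge directions of an affinely regular polygon.
Thus some sets of four directions work, while some arbitrarily large sets fail.

For point sources, Falconer \cite{falconer} and Gardner \cite{gardner83} treated two sources whose line meets the body. We shall use the following case of their results.

\begin{theorem}[\cite{falconer, gardner83}]
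	\label{thm_FG}
	If two planar convex bodies contain two distinct points in their interiors, and have the same X-rays at both points, then they are equal.
\end{theorem}

Vol\v ci\v c \cite{volcic} proved in 1986 that any four points of the plane, no three of them collinear, determine convex bodies.
Dulio and Peri \cite{dp} carried this over to planes of constant curvature.
The theorem cannot be lifted to $\R^3$ by slicing: if the sources are in general position, then only finitely many planes contain three of them, and none contains four.

For collinear sources, the argument of Gardner and McMullen can be adapted when the cross ratios are suitable, for instance when one of them is transcendental (see \cite{gardner87, gardnerbook}).
It says nothing about sets projectively equivalent to the edge directions of a regular polygon, however large they are.
Dulio, Longinetti, Peri and Venturi \cite{dlpv} estimated how far apart two bodies with equal X-rays at $n$ collinear points can be.

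We answer both questions in the affirmative. Nothing is assumed about the smoothness of the bodies or about their position relative to the sources.

\begin{theorem}
	\label{thm_space}
	Let $P \subseteq \R^3$ be a finite set such that every plane misses at least two points of $P$. Then $P$ determines convex bodies.
	In particular, this holds for any five points, no four of which are coplanar.
\end{theorem}

\begin{theorem}
	\label{thm_plane}
	For every $d \geq 2$, any eight distinct collinear points determine convex bodies in $\R^d$.
	Any nine distinct points of $\R^2$ determine planar convex bodies.
\end{theorem}

Our approach has parallels with the work of Haddad and Ryabogin \cite{hr} on the Barker--Larman problem.
They eliminate the unknown profile of a body from an equation for its sections, and are left with a polynomial relation between the ends of a chord.
They then follow a common boundary point of two bodies from chord to chord. This gives a rotation, whose orbit is compared with an interval that shrinks quadratically.
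Our proofs resemble two parts of this scheme. For Theorem \ref{thm_space} we compare an orbit of chord maps with a region whose volume shrinks quadratically.
For Theorem \ref{thm_plane} we eliminate the unknown boundary arcs and study a polynomial relation along a rotation. Our rotation has finite order, so roots of unity take the place of continued fractions. No result of \cite{hr} is needed.

In Section \ref{sec_chords} we describe how each source pairs up the components of the symmetric difference of $K$ and $L$.
This pairing, the measures attached to it and the choice of an extremal component are classical in the plane \cite{gm, gardner83, volcic}. We include proofs in the generality that we need.

In Section \ref{sec_slab} we deal with the situation that is new in space, in which the plane through three sources cuts the body and the lines through two of them do not. This gives Theorem \ref{thm_space}.

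In Section \ref{sec_finite} we prove Theorem \ref{thm_plane}. We attach a quadratic form to each point of a finite orbit, and compute a Fourier coefficient of their discriminants in two incompatible ways.

Theorem \ref{thm_plane} may be compared with the theorem of Gardner and Gritzmann \cite{gg} that any seven lattice directions determine convex subsets of $\Z^2$.
Roots of unity appear there too, and serve to exclude the polygons responsible for non-uniqueness.
In our case those polygons may exist. What we show is that they cannot be thickened into a pair of convex bodies.

\section{Analysis of the chord equation}
\label{sec_chords}

Throughout, $d \geq 2$ and $K, L \subseteq \R^d$ are convex bodies.
A \emph{source} is a point at which $K$ and $L$ have the same X-ray.
A \emph{lobe} is a connected component of $(\inte K) \setminus L$, in which case we call it black, or of $(\inte L) \setminus K$, in which case we call it white.
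Lobes are open, there are at most countably many, and there is at least one if $K \neq L$.
We say that $K$ and $L$ \emph{overlap} if their interiors meet.

\subsection{The chord map}

For $p \notin \inte K$ let $C_K(p)$ be the set of vectors $\omega$ such that $p + r\omega \in \inte K$ for some $r>0$.
It is an open convex cone, disjoint from $-C_K(p)$.

\begin{lemma}
	\label{lem_lines}
	A line through a source $p$ meets $\inte K$ if and only if it meets $\inte L$.
	Hence either $p$ is interior to both bodies, or it is interior to neither and $C_L(p) = \pm C_K(p)$.
\end{lemma}
\begin{proof}
	The X-ray of $K$ is positive and continuous at every line that meets $\inte K$.
	Let $\ell$ be a line through $p$ that misses $\inte K$, and rotate it about $p$ in a two-dimensional plane that meets $\inte K$.
	The two one-sided limits of the X-ray at $\ell$ are the lengths of $K$ on the two rays of $\ell$, and the value at $\ell$ is their sum.
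	So the X-ray cannot be both positive and continuous at $\ell$. This proves the first claim.

	A point is interior to $K$ exactly when all lines through it meet $\inte K$.
	If $p$ is not interior, then $C_K(p) \cup -C_K(p) = C_L(p) \cup -C_L(p)$, and we compare connected components.
\end{proof}

\begin{definition}
	A source $p$ is \emph{inner} if $p \in \inte K$. It is \emph{outer} if $p \notin \inte K$ and $C_K(p) = C_L(p)$.
\end{definition}

If the bodies overlap, every source is inner or outer.

Let $p$ be outer. For a unit vector $\omega \in C_K(p)$, the ray $p + r\omega$ meets $K$ for $r \in [k, k+c]$ and meets $L$ for $r \in [l, l+c]$. Here $k, l$ and $c>0$ are continuous functions of $\omega$.
Let $U$ be a component of the open set $\{k \neq l\}$, and suppose for instance that $k<l$ on $U$. The sets
\begin{gather*}
	\{p + r\omega : \omega \in U,\ k < r < \min(l, k+c)\}, \\
	\{p + r\omega : \omega \in U,\ \max(l, k+c) < r < l+c\}
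\end{gather*}
are open and connected.
As $U$ varies, such sets partition $(\inte K) \setminus L$ and $(\inte L) \setminus K$, so they are exactly the lobes.
We call the first one \emph{near} and the second one \emph{far}, and we denote by $\sigma_p$ the involution on the set of lobes that exchanges them. It reverses colors.
The \emph{chord map} $T_p$ sends the near lobe onto the far one by $r \mapsto r + \max(l-k, c)$, and the far lobe onto the near one by the inverse map.

For an affine function $b$ that is positive on $\inte K \cup \inte L$, let $\nu_b$ be the measure on this set with density $b^{1-d}$.

\begin{lemma}
	\label{lem_sign}
	Let $p$ be an outer source and let $A$ be a lobe.
	\begin{enumerate}[label = (\alph*), ref = \alph*]
		\item \label{sign_a} If $b(p) = 0$, then $T_p$ preserves $\nu_b$.
		\item \label{sign_b} Let $x \in A$, and let $a$ be an affine function that vanishes at $x$ and is negative on the body not containing $x$.
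		Then $a(p) \neq 0$. If $\nu_b$ is finite, then $\nu_b(\sigma_p A) - \nu_b(A)$ has the sign of $a(p) b(p)$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	In polar coordinates about $p$ we have $d\nu_b = (r/b)^{d-1} dr \, d\omega$, and the derivative of $r/b$ along a ray is $b(p)/b^2$.
	Since $T_p$ preserves $dr\, d\omega$, we get \eqref{sign_a}. We also see that the measure of the far lobe minus that of the near lobe has the sign of $b(p)$.

	On the ray from $p$ through $x$, the other body lies beyond $x$ if $A$ is near, and before $x$ if $A$ is far.
	So $a(p)>0$ in the first case and $a(p)<0$ in the second.
\end{proof}

\begin{lemma}
	\label{lem_distinct}
	Suppose that $K \neq L$ and that $p \neq q$ are outer sources. Then $\sigma_p A \neq \sigma_q A$ for every lobe $A$.
	Moreover, the bodies overlap and $p, q \notin K \cup L$.
\end{lemma}
\begin{proof}
	If $p \in K \cap L$, then $k = l = 0$ and $K = L$.
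	So the closure of $C_K(p) = C_L(p)$ is generated by a compact convex set that misses the origin.
	Hence we can find an affine function $b$ and a constant $\gamma>0$ with $b(p) = 0$, $b(q) \neq 0$ and $b(x) \geq \gamma|x-p|$ on $K \cup L$.
	The measure $\nu_b$ is finite, and Lemma \ref{lem_sign} gives $\nu_b(\sigma_p A) = \nu_b(A) \neq \nu_b(\sigma_q A)$.

	In particular there are more than two lobes.
	If the bodies did not overlap, their interiors would be the only lobes.
	If $p$ belonged to exactly one of the bodies, we would have $k \neq l$ everywhere, and again there would be only two lobes. The same applies to $q$.
\end{proof}

\begin{lemma}
	\label{lem_overlap}
	If there are three distinct sources, then $K$ and $L$ overlap.
\end{lemma}
\begin{proof}
	Suppose they do not. Then no source is inner and, by Lemma \ref{lem_distinct}, at most one is outer.
	So there are sources $p \neq q$ with $C_L(p) = -C_K(p)$ and $C_L(q) = -C_K(q)$.
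	Both $C_K(p)$ and $C_K(q)$ are then equal to the cone $C$ generated by $\inte K - \inte L$.

	If $p, q \in K \cap L$, the equality of the X-rays gives $2p - K = L = 2q - K$, which is impossible.
	Otherwise the closure of $C$ contains no line, and the boundary of the dual cone $C^* = \{u : \langle u, \cdot \rangle \geq 0 \text{ on } C\}$ spans $\R^d$.
	For $u \in C^*$ we have $\min_K \langle u, \cdot \rangle \geq \langle u, p \rangle$, and strict inequality makes $u$ interior to $C^*$.
	The same holds for $q$. Thus $\langle u, p \rangle = \langle u, q \rangle$ for all $u \in \partial C^*$, contrary to $p \neq q$.
\end{proof}

\subsection{A first condition for uniqueness}

The next statement is essentially Vol\v ci\v c's three-point argument \cite{volcic}, written in a form that works in every dimension.

\begin{proposition}
	\label{prop_cell}
	Let $p_0, \ldots, p_d$ be affinely independent sources in $\R^d$. If no hyperplane through $d$ of them meets $\inte K$, then $K = L$.
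\end{proposition}
\begin{proof}
	Let $\lambda_0, \ldots, \lambda_d$ be the barycentric coordinates.
	By Lemmas \ref{lem_lines} and \ref{lem_overlap}, the sources are outer and each $\lambda_i$ has a constant sign $\e_i = \pm 1$ on $\inte K \cup \inte L$.
	The function $b = \sum \e_i \lambda_i$ satisfies $b(p_i) = \e_i$, and $b = \sum |\lambda_i| \geq 1$ on $K \cup L$. So $\nu_b$ is finite.

	If $K \neq L$, choose a lobe $A$ of largest measure, and take $x$ and $a$ as in Lemma \ref{lem_sign}\eqref{sign_b}.
	That lemma gives $\e_i a(p_i) < 0$ for every $i$. Then $0 = a(x) = \sum \lambda_i(x) a(p_i) < 0$, a contradiction.
\end{proof}

\section{Orbits near a shrinking slab}
\label{sec_slab}

When a plane through three sources cuts the body, a largest lobe gives no contradiction, and we look for a smallest one.
For this we need a finite orbit of lobes.
We will find one by showing that the symmetric difference $K \triangle L$ is too thin near the plane for all orbits to be infinite.
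The planar case of the next proposition goes back to \cite{falconer, gardner83}. We include it because the same proof covers it.

\begin{proposition}
	\label{prop_slab}
	Let $d \in \{2,3\}$, and let $p_1, \ldots, p_d$ be outer sources that span a hyperplane $F$ of $\R^d$.
	Assume that $F$ meets $K$ if $d=2$, and that $F$ meets $\inte K$ if $d=3$. Then $K = L$.
\end{proposition}
\begin{proof}
	Suppose that $K \neq L$. By Lemma \ref{lem_distinct} the points $p_i$ lie outside $K \cup L$.
	Let $\lambda_1, \ldots, \lambda_d$ be the barycentric coordinates on $F$.
	The proof is to be read first for $d=2$ and then for $d=3$.

	\smallskip
	\emph{Step 1: the sections by $F$.}
	We claim that there are signs $\e_i$ such that $\e_i \lambda_i > 0$ on the relative interiors of $K \cap F$ and $L \cap F$, and that both sections are non-empty.

	If $d=2$, the two bodies generate the same closed cone at $p_i$, and this cone contains no line. So they meet $F$ on the same open ray from $p_i$, as claimed.

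	Let $d=3$. If a line through two of the $p_i$ met $\inte K$, we could apply the planar case to every plane containing that line, and get $K = L$.
	So these lines miss $\inte K$. By Lemma \ref{lem_lines} the plane $F$ meets $\inte L$, and Proposition \ref{prop_cell}, applied in $F$, gives
	\begin{equation}
		\label{eq_samesection}
		K \cap F = L \cap F.
	\end{equation}
	The claim follows.

	Let $y$ be the signed distance to $F$. Choose its sign so that $K^+ = K \cap \{y \geq 0\}$ and $L^+ = L \cap \{y \geq 0\}$ are different convex bodies.
	The $p_i$ are outer sources for this pair as well.
	In the rest of the proof, lobes and the involutions $\sigma_i = \sigma_{p_i}$ refer to $K^+$ and $L^+$, and orbits are those of the group generated by the $\sigma_i$.

	\smallskip
	\emph{Step 2: every orbit is infinite.}
	The function $\sum \e_i \lambda_i$ is at least $1$ on $(K \cup L) \cap F$.
	Extend it affinely to $\R^d$ and add a large multiple of $y$. We obtain a function $b$ that is positive on the compact set $K^+ \cup L^+$, with $b(p_i) = \e_i$.

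	Suppose that some orbit is finite, and let $A$ be a lobe of smallest $\nu_b$-measure in it. We may assume that $A$ is black.
	Take $a$ as in Lemma \ref{lem_sign}\eqref{sign_b}, so that $a<0$ on $L^+$.
	The lemma gives $\e_i a(p_i) > 0$ for all $i$.
	For $o$ in the relative interior of $L \cap F$ we get $a(o) = \sum \lambda_i(o) a(p_i) > 0$, a contradiction.

	\smallskip
	\emph{Step 3: the size of $K \triangle L$ near $F$.}
	For a set $E$, let $S_E(t)$ be the $(d-1)$-dimensional measure of $E \cap \{y = t\}$.
	We claim that, as $t \to 0^+$, we have $S_{K \triangle L}(t) = O(t^{d-2})$ and at least one of the following holds:
	\begin{enumerate}[label = (\roman*), ref = \roman*]
		\item \label{alt_thick} $\liminf t^{2-d} S_A(t) > 0$ for some lobe $A$;
		\item \label{alt_thin} $S_{K \triangle L}(t) = o(t^{d-2})$.
	\end{enumerate}

	Let $d=2$. The bound is trivial.
	If $(K \triangle L) \cap F$ has positive length, then a small open half-disc centered on $F$ lies in a lobe, and \eqref{alt_thick} holds.
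	Otherwise \eqref{alt_thin} holds, because the sections of $K$ and $L$ at height $t$ converge to their sections by $F$.

	Let $d=3$. Fix $o \in F \cap \inte K \cap \inte L$ and let $e = \nabla y$.
	For small $|t|$ and a unit vector $\omega$ parallel to $F$, put
	\[ \rho_K(\omega, t) = \max\{r : o + te + r\omega \in K\}, \]
	and define $\rho_L$ in the same way.
	These functions are positive, bounded and concave in $t$ on a fixed interval around $0$. So they are Lipschitz in $t$ on a smaller interval, uniformly in $\omega$, and they have one-sided derivatives.
	By \eqref{eq_samesection} they agree at $t=0$.
	Therefore $(\rho_K - \rho_L)/t$ is uniformly bounded and has a limit $f(\omega)$ as $t \to 0^+$. Now
	\[ S_{K \triangle L}(t) = \frac 12 \int |\rho_K^2 - \rho_L^2| \, d\omega = O(t). \]
	If $f = 0$ almost everywhere, dominated convergence gives \eqref{alt_thin}.

	If $f(\omega) \neq 0$, consider the points $o + te + r\omega$ with $t>0$ small and $r$ strictly between $\rho_K(\omega,t)$ and $\rho_L(\omega,t)$.
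	They form a connected set, which lies in a single lobe $A$. For this lobe,
	\begin{equation}
		\label{eq_fatou}
		\liminf_{t \to 0^+} \frac 1t \int_0^\infty \mathbf 1_A(o + te + r\omega) \, r \, dr > 0.
	\end{equation}
	There are countably many lobes. So if $f \neq 0$ on a set of positive measure, then one lobe satisfies \eqref{eq_fatou} on a set of positive measure, and Fatou's lemma gives \eqref{alt_thick}.

	\smallskip
	\emph{Step 4: counting the lobes of an orbit.}
	Put
	\[ V_E(t) = \nu_y(E \cap \{y > t\}) = \int_t^\infty s^{1-d} S_E(s) \, ds. \]
	By Lemma \ref{lem_sign}\eqref{sign_a} the chord maps preserve $\nu_y$.
	Along a ray from $p_i$ the height $y$ is proportional to the distance from $p_i$, and $p_i \notin K \cup L$.
	So there is $M>1$ such that each chord map changes heights by a factor between $1/M$ and $M$. Thus
	\begin{equation}
		\label{eq_distortion}
		V_{\sigma_i A}(t/M) \geq V_A(t) \quad \text{for every lobe $A$ and all $t>0$}.
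	\end{equation}

	In case \eqref{alt_thick}, the number $g(A) = \liminf_{t \to 0^+} V_A(t)/\log(1/t)$ is positive for some lobe, and by \eqref{eq_distortion} it is constant on its orbit.
	The orbit consists of infinitely many disjoint lobes, and this contradicts $V_{K \triangle L}(t) = O(\log(1/t))$.

	In case \eqref{alt_thin} we have $V_{K \triangle L}(t) = o(\log(1/t))$.
	Take a lobe $A$ and $t_0>0$ with $V_A(t_0)>0$.
	Since its orbit is infinite, at least $n$ different lobes can be reached from $A$ in at most $n$ steps.
	By \eqref{eq_distortion}, $V_{K \triangle L}(t_0 M^{-n}) \geq n V_A(t_0)$ for every $n$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_space}]
	Assume \eqref{eq_equalchords}. The set $P$ has at least five points, so by Lemma \ref{lem_overlap} each of them is inner or outer.
	If two are inner, we apply Theorem \ref{thm_FG} in every plane containing both.

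	Otherwise at most one is inner, and by hypothesis the outer ones do not lie in a plane. Choose four that are affinely independent.
	If a plane through three of them meets $\inte K$, we apply Proposition \ref{prop_slab}. If none does, we apply Proposition \ref{prop_cell}.
\end{proof}

The same proof in $\R^2$ recovers Vol\v ci\v c's theorem, in the following form: a finite set $P \subseteq \R^2$ determines convex bodies if every line misses at least two of its points.

\section{Reduction to a finite number of equations}
\label{sec_finite}

Until the proof of Theorem \ref{thm_plane} at the end of this section, we assume that $K \neq L$ are planar convex bodies with eight distinct sources $p_i = (t_i, 0)$. We will reach a contradiction.

The bodies overlap, and by Theorem \ref{thm_FG} at most one source is inner.
By Proposition \ref{prop_slab}, the line of the sources misses both bodies. So all eight sources are outer, and we may assume that $K \cup L \subseteq \{y>0\}$.

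We apply the projective map $(X,Y) = (x/y, 1/y)$, and keep the names $K$ and $L$ for the images, which are convex bodies in $\{Y>0\}$.
The lines through $p_i$ become the level lines of the linear functional $\pi_i = X - t_i Y$, and the measure $\nu_y$ becomes
\[ d\nu = Y^{-2} \, dX \, dY. \]
Write $\sigma_i = \sigma_{p_i}$. By Lemma \ref{lem_sign}\eqref{sign_a}, for every lobe $A$,
\begin{equation}
	\label{eq_marginals}
	\text{the restrictions of $\nu$ to $A$ and to $\sigma_i A$ have the same image under $\pi_i$.}
\end{equation}

\subsection{The rotation}

Let $\Gamma = \partial(K \cap L)$, and fix an orientation of this curve.
A \emph{gap} is a component of $\Gamma \setminus (\partial K \cap \partial L)$.
Radial projection from an interior point of $K \cap L$ puts the lobes in bijection with the gaps, so the lobes are cyclically ordered.
The forward and backward endpoints of a gap are called the \emph{tips} of its lobe. The lobe is bounded by an arc of $\partial K$ and an arc of $\partial L$, both joining the tips.
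The use of this cyclic order comes from \cite{gm}.

\begin{lemma}
	\label{lem_rotation}
	There are an integer $N \geq 8$, distinct $s_1, \ldots, s_8 \in \Z_N$ whose differences generate $\Z_N$, and lobes $A_a, A'_a$ with tips $x_a, x'_a$, for $a \in \Z_N$, such that:
	\begin{enumerate}[label = (\alph*), ref = \alph*]
		\item \label{rot_a} $\sigma_i A_a = A'_{s_i - a}$ and $\pi_i(x_a) = \pi_i(x'_{s_i - a})$ for all $a$ and $i$.
		\item \label{rot_b} If $2a \neq s_i$, then the line $\{\pi_i = \pi_i(x_a)\}$ meets $\inte(K \cap L)$.
		The lobes $A_a$ and $A'_{s_i-a}$ lie on the same side of this line, and their closures meet it only at $x_a$ and $x'_{s_i-a}$, respectively.
		\item \label{rot_c} If $N$ is even, at least four of the $s_i$ are odd.
		\item \label{rot_d} $\sum_a Y(x_a) \zeta^{-a} \neq 0$, where $\zeta = \exp(2\pi \sqrt{-1}/N)$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	Fix $i$ and picture the level lines of $\pi_i$ as vertical.
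	Let $I = \pi_i(\inte K) = \pi_i(\inte L)$ and $I' = \pi_i(\inte (K \cap L))$.
	The curve $\Gamma$ consists of an upper and a lower arc over $I'$, and of a point or a vertical segment over each end of $I'$.

	Two lobes exchanged by $\sigma_i$ lie over a maximal open interval $U \subseteq I$ on which the chords of $K$ and $L$ differ.
	At an endpoint of $U$ that belongs to $I$ the chords agree, so this endpoint belongs to $I'$. In particular $U \cap I' \neq \emptyset$.
	The gap of one lobe contains the upper arc over $U \cap I'$, and the gap of the other contains the lower arc.
	Hence $\sigma_i$ reverses the cyclic order of the lobes.

	Each end of $U$ corresponds to the forward tip of one of the two lobes and the backward tip of the other.
	If this end belongs to $I$, the two tips are the endpoints of the common chord, and the situation is the one described in \eqref{rot_b}.
	If it is an end of $I$, we call it \emph{exceptional}.
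	In that case both gaps reach the corresponding end of $I'$. Being disjoint, they both terminate over it, so $\pi_i$ again takes the same value at the two tips.
	No other gap lies between these tips, since every gap has points over $I'$.

	Now take an orbit of the group generated by $\sigma_1, \ldots, \sigma_8$. Its lobes have the same positive $\nu$-measure, so it is finite.
	List it in cyclic order as $B_j$, $j \in \Z_m$. Then $\sigma_i B_j = B_{c_i - j}$ for some $c_i \in \Z_m$, and the $c_i$ are distinct by Lemma \ref{lem_distinct}.
	Products of an even number of the $\sigma_i$ act as the translations by the subgroup generated by the differences of the $c_i$.
	They preserve colors and act transitively on the lobes of each color, so this subgroup has index $2$.
	Thus $m = 2N$, colors alternate, and $c_i = 2s_i + 1$, where the $s_i \in \Z_N$ are distinct and their differences generate $\Z_N$.

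	Reversing the orientation of $\Gamma$ replaces $j$ by $-j$ and $s_i$ by $-s_i - 1$. So we can arrange \eqref{rot_c}.
	Let $A_a = B_{2a}$ with its forward tip $x_a$, and let $A'_a = B_{2a+1}$ with its backward tip $x'_a$. Then \eqref{rot_a} holds.
	If $x_a$ corresponds to an exceptional end for $\sigma_i$, then $\sigma_i B_{2a} = B_{2a+1}$, that is, $s_i = 2a$. This proves \eqref{rot_b}.

	The points $x_a$ are distinct and lie in cyclic order on $\Gamma$. They are not collinear.
	Otherwise a segment of $\Gamma$ would contain gaps of both colors, and a line would contain a segment of $\partial L$ as well as a point of $\inte L$.
	So the differences $\delta_a = Y(x_{a+1}) - Y(x_a)$ are not all zero. By convexity they are non-negative on a cyclic interval of indices and non-positive on its complement.
	Some function $\gamma_0 + \operatorname{Re}(\gamma_1 \zeta^{-a})$ is positive on the first set and negative on the second, and its scalar product with $(\delta_a)$ is positive.
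	Since $\sum \delta_a = 0$, we get $0 \neq \sum \delta_a \zeta^{-a} = (\zeta - 1) \sum Y(x_a) \zeta^{-a}$.
\end{proof}

We regard the $2N$ lobes as the vertices of a connected graph, in which the edge $(a,i)$ joins $A_a$ to $A'_{s_i - a}$.
This edge is \emph{regular} if $2a \neq s_i$. At least seven edges at each vertex are regular.

\subsection{Arithmetic of the rotation}

A \emph{form} will be a homogeneous polynomial on the two-dimensional space of linear functionals $\alpha X + \beta Y$.
For example, a point $x$ of the plane defines the linear form $\varphi \mapsto \varphi(x)$.
The discriminant of a quadratic form is
\[ \disc(u_0 \alpha^2 + u_1 \alpha \beta + u_2 \beta^2) = u_1^2 - 4 u_0 u_2. \]
It is the same in all orthonormal coordinates.
Given forms $Q_a, Q'_a$ of a common degree, the \emph{equation of the edge} $(a,i)$ is
\begin{equation}
	\label{eq_edge}
	Q_a(\pi_i) = Q'_{s_i - a}(\pi_i).
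\end{equation}
Let $\mathcal Q$ be the vector space of families $(Q_a, Q'_a)_{a \in \Z_N}$ of real quadratic forms that satisfy \eqref{eq_edge} on all regular edges.

\begin{proposition}
	\label{prop_arithmetic}
	The following statements hold.
	\begin{enumerate}[label = (\alph*), ref = \alph*]
		\item \label{ar_a} Every family in $\mathcal Q$ satisfies \eqref{eq_edge} on all edges. The regular edges form a connected graph on the $2N$ vertices.
		\item \label{ar_b} $\sum_a \disc(Q_a) \zeta^{-3a} = 0$ for every family in $\mathcal Q$.
		\item \label{ar_c} $\sum_a Y(x_a)^4 \zeta^{-3a} \neq 0$.
	\end{enumerate}
\end{proposition}
\begin{proof}
	The numbers $z_i = \zeta^{s_i}$ are eight distinct roots of unity. For a family of forms of degree $j$ and for $k \in \Z_N$, put
	\[ \hat Q_k = \frac 1N \sum_a \zeta^{-ka} Q_a, \qquad \hat Q'_k = \frac 1N \sum_a \zeta^{ka} Q'_a. \]
	Then
	\begin{equation}
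		\label{eq_fourier}
		z_i^k \hat Q_k(\pi_i) - \hat Q'_k(\pi_i) = \frac 1N \sum_a \zeta^{k(s_i - a)} \bigl( Q_a(\pi_i) - Q'_{s_i - a}(\pi_i) \bigr).
	\end{equation}

	The linear forms $x_a, x'_a$ satisfy \eqref{eq_edge} on all edges, by Lemma \ref{lem_rotation}\eqref{rot_a}.
	So $G = \hat x_1$ and $G' = \hat x'_1$ satisfy $G'(\pi_i) = z_i G(\pi_i)$.
	By Lemma \ref{lem_rotation}\eqref{rot_d} we have $G \neq 0$, so $G$ vanishes on at most one $\pi_i$.
	As the $z_i$ are distinct, $G$ and $G'$ are linearly independent. It follows that $G(\pi_i) \neq 0$ for every $i$.

	We can therefore write $\hat Q_k = G^j f_k(G'/G)$ and $\hat Q'_k = G^j g_k(G'/G)$, where $f_k$ and $g_k$ are complex polynomials of degree at most $j$.
	If \eqref{eq_edge} holds on all edges, then \eqref{eq_fourier} becomes
	\begin{equation}
		\label{eq_poly}
		z_i^k f_k(z_i) = g_k(z_i), \qquad i = 1, \ldots, 8.
	\end{equation}

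	\eqref{ar_a} Take a family in $\mathcal Q$. Let $E_0 = f_0 - g_0$ and $E_1 = z f_1 - g_1$, which have degrees at most $2$ and $3$. By \eqref{eq_fourier},
	\[ E_0(z_i) = \sum_{a : 2a = s_i} e_{a,i}, \qquad E_1(z_i) = \sum_{a : 2a = s_i} e_{a,i} \zeta^a, \]
	where $e_{a,i} = (Q_a(\pi_i) - Q'_a(\pi_i))/(N G(\pi_i)^2)$. We must show that these numbers vanish.

	If $N$ is odd, each sum has one term $a = a_i$. The eight numbers $\zeta^{a_i}$ are distinct roots of the polynomial $E_1(u^2) - u E_0(u^2)$, whose degree is at most $6$.
	So this polynomial is zero. Its odd part gives $E_0 = 0$, and hence $e_{a_i,i} = 0$.

	If $N$ is even, the sums are empty for odd $s_i$. By Lemma \ref{lem_rotation}\eqref{rot_c}, $E_0 = E_1 = 0$.
	For $s_i = 2a$ we then get $e_{a,i} \pm e_{a + N/2, i} = 0$ with both signs, so both terms vanish.

	For the second claim, assign the form $\alpha^2 + \beta^2$ to the vertices of one component of the graph of regular edges, and $0$ to the other vertices.
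	This family lies in $\mathcal Q$, so no edge of the full graph leaves the component.

	\eqref{ar_b} A change of basis multiplies the discriminant by a non-zero constant. So the sum is a constant multiple of $\sum_{k + l = 3} D(f_k, f_l)$, where the indices are in $\Z_N$ and
	\[ D(u_0 + u_1 z + u_2 z^2, \ v_0 + v_1 z + v_2 z^2) = u_1 v_1 - 2 u_0 v_2 - 2 u_2 v_0. \]
	If $k + l = 3$, then by \eqref{ar_a} and \eqref{eq_poly} the polynomial $z^3 f_k f_l - g_k g_l$ has eight roots. Its degree is at most $7$, so it is zero.
	Since $\deg (g_k g_l) \leq 4$, either $f_k f_l = 0$, or one factor is constant and the other has degree at most $1$.
	In both cases $D(f_k, f_l) = 0$.

	\eqref{ar_c} Now let $f_k, g_k$ be the polynomials of degree at most $1$ associated with the family $x_a, x'_a$.
	Let $Y_k = N^{-1} \sum_a Y(x_a) \zeta^{-ka}$, which is the value of the form $\hat x_k$ at the functional $Y$. The sum in \eqref{ar_c} equals
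	\[ N \sum_{k_1 + k_2 + k_3 + k_4 = 3} Y_{k_1} Y_{k_2} Y_{k_3} Y_{k_4}. \]
	Consider a non-zero term. Then all $f_{k_r}$ are non-zero, and as before
	\[ z^3 f_{k_1} f_{k_2} f_{k_3} f_{k_4} = g_{k_1} g_{k_2} g_{k_3} g_{k_4} \]
	identically. So at least three of the $f_{k_r}$ are constant, and at least three of the $g_{k_r}$ are multiples of $z$.

	By \eqref{eq_poly} we have $|f_k(z_i)| = |g_k(z_i)|$.
	A polynomial of degree at most $1$ with the same modulus at three points of the unit circle is a monomial.
	Hence if one of $f_k, g_k$ is a non-zero monomial, so is the other.
	In that case $z_i^{k + \deg f_k - \deg g_k}$ does not depend on $i$. Since the differences of the $s_i$ generate $\Z_N$, this means that $k = \deg g_k - \deg f_k$ in $\Z_N$.

	Thus $k_r = 1$ if $f_{k_r}$ is constant and $g_{k_r}$ is a multiple of $z$, and $k_r = 0$ if exactly one of these two conditions holds.
	If only two indices $r$ satisfied both conditions, each of the other two would satisfy exactly one, and the $k_r$ would add up to $2$.
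	So three of the $k_r$ equal $1$, and the fourth is $0$.
	The sum is therefore $4N Y_0 Y_1^3$. Here $Y_0>0$, and $Y_1 \neq 0$ by Lemma \ref{lem_rotation}\eqref{rot_d}.
\end{proof}

\subsection{The equation at the tips}

We now extract a quadratic form from the shape of each lobe near its tip.
The form depends on the unknown boundary arcs. The point is that its discriminant, up to a factor common to all the lobes, depends in the limit only on the position of the tip.

\begin{proposition}
	\label{prop_tips}
	The vector $(Y(x_a)^4)_{a \in \Z_N}$ is a limit of vectors $(\disc Q_a)_{a \in \Z_N}$ coming from families in $\mathcal Q$.
\end{proposition}
\begin{proof}
	For a vertex $v$ of the graph, denote its lobe by $A_v$ and its tip by $x_v$, and let $w_v = Y(x_v)^{-2}$ be the density of $\nu$ there.
	When working with $A_v$ we place the origin at $x_v$.
	Let $\tau_v$ and $\tilde \tau_v$ be the one-sided unit tangent vectors at $x_v$ of the two convex arcs that bound $A_v$.

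	For a regular edge $e = (a,i)$, let $\varphi_e = \pm \pi_i$, with the sign that makes it positive on both lobes of the edge. This is possible by Lemma \ref{lem_rotation}\eqref{rot_b}.
	The line $\{\varphi_e = 0\}$ meets the interiors of both bodies, so it is tangent to neither arc.
	Thus $\varphi_e(\tau_v) > 0$ and $\varphi_e(\tilde \tau_v) > 0$ at each end $v$ of $e$. By \eqref{eq_marginals}, the function
	\[ M_e(s) = \nu(A_v \cap \{\varphi_e \leq s\}) \]
	is the same for both ends. As $s \to 0^+$ the set on the right shrinks to the tip, and comparison with a triangle gives
	\begin{equation}
		\label{eq_wedge}
		M_e(s) = \frac{w_v |\det(\tau_v, \tilde \tau_v)|}{2 \varphi_e(\tau_v) \varphi_e(\tilde \tau_v)} \, s^2 + o(s^2).
	\end{equation}
	The regular edges form a connected graph. So either $\tau_v \neq \tilde \tau_v$ for all $v$, or $\tau_v = \tilde \tau_v$ for all $v$.

	\smallskip
	\emph{Case 1: the arcs meet at a positive angle.}
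	Put
	\[ Q_v(\varphi) = \frac{\varphi(\tau_v) \varphi(\tilde \tau_v)}{w_v |\det(\tau_v, \tilde \tau_v)|}. \]
	By \eqref{eq_wedge} this family belongs to $\mathcal Q$, and $\disc Q_v = w_v^{-2} = Y(x_v)^4$.

	\smallskip
	\emph{Case 2: the arcs are tangent.}
	We cut off pieces of equal mass in different directions and compare their first moments. This is the computation behind Dupin's classical formula for the curvature of the curve of buoyancy.

	Fix $v$ and drop it from the notation. Choose orthonormal coordinates $(\xi, \eta)$ with $\tau = (1,0)$.
	Near the tip, the lobe is the region $\xi>0$, $\eta_1(\xi) < \eta < \eta_2(\xi)$.
	Each of $\eta_1, \eta_2$ is convex or concave, and vanishes at $0$ together with its right derivative. So their Lipschitz constants on $[0,\xi]$ tend to $0$ with $\xi$.

	For small $\mu>0$, let $R$ be the part of this region with $\xi \leq \xi_\mu$, where $\xi_\mu$ is chosen so that $\nu(R) = \mu$.
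	Let $J$ be the segment of the line $\xi = \xi_\mu$ that bounds $R$, let $h$ be its length, and let
	\[ m = (m_1, m_2) = \int_R (\xi, \eta) \, d\nu. \]
	As $\mu \to 0$ we have $h = o(\xi_\mu)$ and $m_2 = o(m_1)$.
	The lobe has thickness at least $h/2$ over $[\xi_\mu - h, \xi_\mu]$, so $m_1$ is at least a constant times $\xi_\mu h^2$. Hence $h^3 = o(m_1)$.

	Let $e$ be a regular edge at $v$, and write $\varphi_e = \alpha \xi + \beta \eta$, where $\alpha>0$.
	Choose $s$ with $M_e(s) = \mu$, and put
	\[ R_e = A_v \cap \{\varphi_e \leq s\}, \qquad H_e = \int_{R_e} \varphi_e \, d\nu, \qquad \ell_e = M_e'(s). \]
	The numbers $H_e$ and $\ell_e$ depend only on $M_e$ and $\mu$, so they are the same at both ends of $e$.

	Near the tip, $\varphi_e$ increases with slope at least $\alpha/2$ along the graph of every convex combination of $\eta_1$ and $\eta_2$.
	Since $\nu(R) = \nu(R_e)$, the line $\{\varphi_e = s\}$ must meet $J$, and $R \triangle R_e$ lies within distance $O(h)$ of $J$.
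	Magnify the picture by $1/h$ about the midpoint of $J$.
	As $\mu \to 0$, the two arcs converge locally uniformly to the sides of a horizontal strip of width $1$, and the density converges to $w$.
	The equality of the masses forces the limiting line to pass through the midpoint of $J$. Consequently
	\begin{equation}
		\label{eq_density}
		\ell_e = \frac{w h}{\alpha} (1 + o(1)).
	\end{equation}
	Using $\nu(R) = \nu(R_e)$ once more, and integrating over the two limiting triangles, we get
	\begin{align*}
		\varphi_e(m) - H_e
		&= \int_{R \triangle R_e} |\varphi_e - s| \, d\nu \\
		&= w \int_{-h/2}^{h/2} \frac{\beta^2 u^2}{2\alpha} \, du + o(h^3)
		= \frac{w \beta^2 h^3}{24 \alpha} + o(h^3).
	\end{align*}
	It follows that
	\begin{equation}
		\label{eq_moment}
		H_e = \alpha m_1 (1 + o(1)), \qquad H_e^2 = Q^\mu_v(\varphi_e) + o(m_1 h^3),
	\end{equation}
	where $Q_v^\mu$ is the quadratic form, independent of $e$, given by
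	\[ Q^\mu_v(\alpha \xi + \beta \eta) = (\alpha m_1 + \beta m_2)^2 - \frac{w m_1 h^3}{12} \beta^2. \]
	Its discriminant is
	\begin{equation}
		\label{eq_disc}
		\disc Q_v^\mu = \frac{w m_1^3 h^3}{3} = \frac{(w m_1 h)^3}{3} \, Y(x_v)^4.
	\end{equation}

	Now we compare different vertices, for the same $\mu$.
	By \eqref{eq_density} and \eqref{eq_moment}, the values of $m_1$ at the two ends of a regular edge are comparable, and so are the values of $h$.
	Moreover, $w m_1 h = H_e \ell_e (1 + o(1))$ at both ends.
	Let $m_*, h_*, w_*$ be the values of $m_1, h, w$ at one fixed vertex, and put $\kappa = (w_* m_* h_*)^3/3$.
	By connectedness and \eqref{eq_disc}, for every $v$,
	\[ Q_v^\mu = O(m_*^2), \qquad \disc Q_v^\mu = \kappa \bigl( Y(x_v)^4 + o(1) \bigr). \]

	By \eqref{eq_moment}, the family $Q^\mu$ satisfies the equations of the regular edges up to errors $o(m_* h_*^3)$.
	These equations form a fixed finite linear system. So there is $\tilde Q^\mu \in \mathcal Q$ with $\tilde Q^\mu - Q^\mu = o(m_* h_*^3)$.
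	Since $h_*^3 = o(m_*)$,
	\[ \disc \tilde Q_v^\mu - \disc Q_v^\mu = O(m_*^2) \, o(m_* h_*^3) = o(\kappa). \]
	The families $\kappa^{-1/2} \tilde Q^\mu$ belong to $\mathcal Q$, and their discriminants converge to $Y(x_v)^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_plane}]
	Propositions \ref{prop_tips} and \ref{prop_arithmetic}\eqref{ar_b} give $\sum_a Y(x_a)^4 \zeta^{-3a} = 0$, which contradicts Proposition \ref{prop_arithmetic}\eqref{ar_c}.
	So eight collinear points determine planar convex bodies.

	Let $K, L \subseteq \R^d$ have eight collinear sources.
	A two-dimensional plane that contains the sources and meets the interior of one body also meets the interior of the other, by Lemma \ref{lem_lines}.
	The two sections by such a plane are equal by the planar case. These planes cover both interiors, so $K = L$.

	Finally, let $P$ consist of nine points of $\R^2$. Either eight of them are collinear, or every line misses at least two of them.
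	In the second case we apply Vol\v ci\v c's theorem, in the form given at the end of Section \ref{sec_slab}.
\end{proof}

\section{Concluding Remarks}

For parallel X-rays the density of $\nu$ is constant. The numbers $Y(x_a)^4$ are then replaced by a constant sequence, whose third Fourier coefficient does vanish.
This is why our argument does not conflict with the examples given by regular polygons.

We do not know whether the numbers five, eight and nine are the smallest possible.
Eight is what is needed to force a polynomial of degree seven to vanish in Proposition \ref{prop_arithmetic}.
Theorems \ref{thm_space} and \ref{thm_plane} also leave undecided the case of many coplanar sources in $\R^3$, no three of them collinear.

Finally, all of Section \ref{sec_chords} holds in every dimension, but the count in Section \ref{sec_slab} does not.
If $K$ and $L$ agree on a hyperplane $F \subseteq \R^d$ that meets their interiors, convexity gives $S_{K \triangle L}(t) = O(t)$.
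The resulting bound for $V_{K \triangle L}(t)$ is logarithmic when $d=3$, and of order $t^{3-d}$ when $d \geq 4$. The latter leaves room for infinite orbits.

\begin{question}
	Let $d \geq 4$. Does every set of $d+2$ points in general position in $\R^d$ determine convex bodies?
\end{question}

\end{document}
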